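\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ph}{\varphi}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Stable solutions on periodic graphs]{Stable solutions of the Liouville and Lane--Emden equations on periodic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Liouville equation on a periodic graph, such as $\Z^d$, has a stable solution if and only if the dimension is at least ten. The Lane--Emden equation has a non-trivial stable solution if and only if its exponent is at least the Joseph--Lundgren exponent. The construction covers the borderline cases and rests on the fact that functions of finite linearized energy are bounded.
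\end{abstract}

\maketitle

\section{Introduction}
Semilinear equations on graphs have been studied intensively during the last decade. Early work dealt with the Kazdan--Warner equation, first on finite graphs \cite{GLY16} and then on infinite ones \cite{KS18}. Later the interest turned to entire solutions on lattices, both for the Liouville equation \cite{GHJ18,CH25,HLZ26} and for the Lane--Emden equation \cite{HL21,CHZ25,HJ26,GN26}.

A recurring question is which thresholds of the Euclidean theory survive on a lattice. The answer cannot be taken for granted. For example, the Lane--Emden equation on $\Z^d$ has positive solutions below the Sobolev exponent \cite{GN26}, which is impossible on $\R^d$. Here we are concerned with the threshold for stability.

We first describe the Euclidean picture. Consider $-\Delta u=f(u)$ on $\R^d$, where
\[
f(t)=e^t\qquad\text{or}\qquad f(t)=|t|^{p-1}t,\quad p>1.
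\]
We speak of the \emph{exponential case} and the \emph{power case}. A solution is stable if $-\Delta-f'(u)$ is non-negative. Let $P=1$ in the exponential case and $P=p/(p-1)$ in the power case, and put
\[
d_*=2+4P+4\sqrt P .
\]
The radial solutions analyzed by Joseph and Lundgren \cite{JL73} are stable for $d\ge d_*$, and Farina \cite{Far07a,Far07b} proved that there are no non-trivial stable solutions for $d<d_*$. In the exponential case $d_*=10$. In the power case $d\ge d_*$ means that $d\ge11$ and
\[
p\ge p_{JL}(d)=\frac{(d-2)^2-4d+8\sqrt{d-1}}{(d-2)(d-10)}.
\]

Guan recently carried the non-existence theory over to graphs of polynomial volume growth, see \cite{Gua26a} for the power case and \cite{Gua26b} for the exponential case. Whether stable solutions of the Liouville equation exist for $d\ge10$ is stated as an open problem in \cite{Gua26b}. The difficulty is that a graph has neither dilations nor a reduction to an ordinary differential equation. Moreover, Euclidean stability comes from Hardy's inequality, whose constant on $\Z^d$ grows only linearly in $d$ \cite{Gup23}, and for $d=d_*$ even the Euclidean constant leaves no room.

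We solve this problem, and its counterpart for powers, on all periodic graphs. That is, we study
\begin{equation}\label{eq}
Lu=f(u),
\end{equation}
where $L$ is the Laplacian of a periodic graph of dimension $d$, see Section~\ref{s:graphs}. The outcome depends on $d$ alone:
\begin{itemize}
\item[$d<d_*$:] There is no non-trivial stable solution. In the exponential case with $3\le d\le9$ there is not even a solution of finite Morse index.
\item[$d\ge d_*$:] There are infinitely many stable solutions, and they are positive in the power case. In the exponential case there are also solutions of Morse index one.
\end{itemize}
The second item is the main result. The first one follows the arguments of \cite{Far07a,Far07b,DF09,Gua26a,Gua26b}, and we include a proof to have the exact range in our setting.

The guiding idea is taken from Keller and Schwarz \cite{KS18}. They treat an exponential non-linearity on an infinite graph by working on canonically compactifiable graphs \cite{GHKLW15}, on which functions of finite energy are bounded. We establish this property for the \emph{linearized} energy at an approximate solution, even when $d=d_*$. Small energy then means uniform smallness, so a supercritical equation can be solved in the energy space. Nothing of this kind holds on $\R^d$. The constant in our bound grows like a power of the scale of the solution. We compensate for this by an approximation of arbitrarily high order, a device from Strang's work on difference schemes \cite{Str64}. The same bound also restores the compactness needed for a variational construction of the solutions of index one. Such solutions have no radial counterpart on $\R^d$.

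Section~\ref{s:graphs} contains the setting and the basic tools. The case $d<d_*$ is treated in Section~\ref{s:low} and the case $d\ge d_*$ in Section~\ref{s:high}. The solutions of Morse index one are found in Section~\ref{s:index}.

The letters $c,C$ stand for positive constants whose values may vary. In Section~\ref{s:high} they never depend on the small parameter $\eps$.

\section{The Laplacian on periodic graphs}\label{s:graphs}
Let $X$ be a countable set and $m:X\to(0,\infty)$ a measure. A \emph{graph} over $(X,m)$ is a symmetric function $b:X\times X\to[0,\infty)$ with zero diagonal. We always assume that it is connected and locally finite. The Laplacian and the energy are
\begin{align*}
Lu(x)&=\frac1{m(x)}\sum_{y\in X}b(x,y)(u(x)-u(y)),\\
Q(u)&=\frac12\sum_{x,y\in X}b(x,y)(u(x)-u(y))^2 .
\end{align*}
We write $\|\cdot\|_q$ for the norm of $\ell^q=\ell^q(X,m)$, $\langle\cdot,\cdot\rangle$ for the corresponding pairing, and $C_c(X)$ for the finitely supported functions.

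\begin{definition}
The graph is \emph{periodic of dimension $d$} if $\Z^d$ acts freely on $X$ with finitely many orbits and preserves $b$ and $m$. The \emph{Morse index} of a solution $u$ of \eqref{eq} is the supremum of the dimensions of the subspaces of $C_c(X)$ on which the form
\[
\ph\mapsto Q(\ph)-\langle f'(u)\ph,\ph\rangle
\]
is negative definite. The solution is \emph{stable} if its index is zero.
\end{definition}

From now on the graph is periodic of dimension $d$. Then $m$ is bounded above and below, so $\ell^q\subseteq\ell^{q'}$ continuously for $q\le q'\le\infty$. We put
\[
k=\frac{d-2}2,\qquad k_*=2P+2\sqrt P,\qquad \alpha=2(P-1).
\]
Thus $d\ge d_*$ is equivalent to $k\ge k_*$, and $k_*\ge\alpha+4$. Note that $\alpha=0$ in the exponential case and $\alpha=2/(p-1)$ in the power case.

We use the standard realization of a periodic graph, cf.\ \cite{KoSu01}. Let $A\subseteq X$ be a set of representatives of the orbits, and let $[x]\in A$ represent $x$. Periodic functions are identified with functions $g$ on $A$, and $\overline g$ is their mean with respect to $m$. On them $L$ acts as the Laplacian $L_A$ of a finite connected graph, so $L_A$ is invertible on the functions of mean zero.

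Define $\pi_0:X\to\R^d$ by $\pi_0(n\cdot a)=n$ for $n\in\Z^d$, $a\in A$. Then $L\pi_0$ is periodic, and it has mean zero since $b$ is symmetric. Subtracting a periodic function from $\pi_0$ we obtain $\pi:X\to\R^d$ with $L\pi=0$. The matrix
\[
B(x)=\frac1{2m(x)}\sum_{y\in X}b(x,y)(\pi(y)-\pi(x))(\pi(y)-\pi(x))^{T}
\]
is periodic, and $\overline B$ is positive definite by connectedness. After composing $\pi$ with an invertible linear map we may assume that $\overline B$ is the identity. Finally, let
\[
\omega(y)=(1+|y|^2)^{1/2},\quad y\in\R^d,\qquad\qquad \varrho=\omega\circ\pi .
\]
Then $\varrho(n\cdot a)$ is comparable to $1+|n|$, and the increments of $\pi$ along edges are bounded.

Our first tool bounds functions by a weighted energy. For $d\ge3$ we fix
\[
\delta=\frac1d,\qquad s=\frac{2d}{d-2-\delta},\qquad\text{so that}\quad \frac ds=k-\frac\delta2 .
\]
A function $z:X\to(0,\infty)$ is called \emph{moderate with constant $C_0$} if
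\[
\frac{z(x)}{z(y)}\le C_0\Big(\frac{\varrho(x)}{\varrho(y)}+\frac{\varrho(y)}{\varrho(x)}\Big)^{C_0},\qquad x,y\in X.
\]
Let $Q_z$ be the energy of the graph $b(x,y)z(x)z(y)$. Expanding the squares gives the ground state representation, cf.\ \cite{HK11},
\begin{equation}\label{gsr}
Q(v)=Q_z(v/z)+\langle (Lz/z)v,v\rangle,\qquad v\in C_c(X).
\end{equation}

\begin{proposition}[Finite energy functions are bounded]\label{p:bounded}
Let $d\ge3$ and let $z$ be moderate with constant $C_0$. Then there is $C$, depending only on $C_0$ and the graph, such that
\[
\|v\|_\infty^2+\|v\|_s^2\le C\big(Q_z(v/z)+\langle\varrho^{-2-\delta}v,v\rangle\big),\qquad v\in C_c(X).
\]
\end{proposition}
\begin{proof}
It suffices to bound the $\ell^s$-norm on one orbit. Fix $a\in A$ and put $g(n)=(v/z)(n\cdot a)$. For $|n-n'|=1$ the vertices $n\cdot a$ and $n'\cdot a$ are joined by a translate of one of $d$ fixed paths. The values of $z$ along such a path are comparable, and each edge is used boundedly often. Hence
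\[
\sum_{|n-n'|=1}z(n\cdot a)^2(g(n)-g(n'))^2\le CQ_z(v/z).
\]
Partition $\Z^d$ into $\{0\}$ and, for each $j\ge0$, the $3^d-1$ cubes of side $3^j$ which surround the centered cube of side $3^j$. Let $K$ be one of these cubes, $R$ its side, and $g_K$ the average of $g$ over $K$. On $K$ the function $\varrho(n\cdot a)$ is comparable to $R$, and $z(n\cdot a)$ is comparable to a constant. Since $s\ge2d/(d-2)$, we have
\[
\|g-g_K\|_{\ell^s(K)}^2\le C\sum_{n,n'\in K,\ |n-n'|=1}(g(n)-g(n'))^2 .
\]
This is the Sobolev--Poincar\'e inequality on a cube, which follows from the Euclidean one by multilinear interpolation. Furthermore,
\[
\|g_K\|^2_{\ell^s(K)}\le R^{2d/s-d}\sum_Kg^2=R^{-2-\delta}\sum_Kg^2 .
\]
We multiply both estimates by the size of $z^2$ on $K$ and sum over $K$. As $s\ge2$, the square of the $\ell^s$-norm is at most the sum of the squares of the $\ell^s(K)$-norms.
\end{proof}

\begin{lemma}\label{l:holder}
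Let $d\ge3$, $\lambda\ge0$, $\mu>0$ and $q\ge1$ satisfy $\lambda+\mu d/s>d/q$. Then $\|\varrho^{-\lambda}|v|^\mu\|_q\le C\|v\|_s^\mu$ for all $v\in\ell^s$.
\end{lemma}
\begin{proof}
If $\mu q\ge s$, this follows from $\ell^s\subseteq\ell^{\mu q}$. Otherwise define $t$ by $1/t=1/q-\mu/s$. Then $\lambda t>d$, so $\varrho^{-\lambda}\in\ell^t$, and H\"older's inequality applies.
\end{proof}

The last tool is the usual corrector of periodic homogenization, cf.\ \cite{BLP78}. For $0<\eps\le1$ and $\Phi:\R^d\times A\to\R$ let
\[
L_\eps\Phi(y,a)=\frac1{\eps^2m(a)}\sum_{x\in X}b(a,x)\Big(\Phi(y,a)-\Phi\big(y+\eps(\pi(x)-\pi(a)),[x]\big)\Big),
\]
and define the \emph{sample} of $\Phi$ by $\Phi^\eps(x)=\Phi(\eps\pi(x),[x])$. By periodicity
\begin{equation}\label{sample}
L\Phi^\eps=\eps^2(L_\eps\Phi)^\eps .
\end{equation}
Functions on $\R^d$ are regarded as independent of $a$. Derivatives act on $y$, while means and $L_A$ act on $a$.

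\begin{lemma}[Corrector]\label{l:corrector}
Let $\ph:\R^d\to\R$ and $g:\R^d\times A\to\R$ be smooth with $\overline g=-\Delta\ph$. Then $\chi=L_A^{-1}(g+\operatorname{tr}(B\nabla^2\ph))$ is well defined, and for all $j\ge0$
\[
\big|\nabla^j\big(L_\eps(\ph+\eps^2\chi)-g\big)(y,a)\big|\le C_j\,\eps\sup\big(|\nabla^{j+3}\ph|+|\nabla^{j+1}g|\big).
\]
The supremum is taken over $A$ and a ball of fixed radius around $y$.
\end{lemma}
\begin{proof}
The function $g+\operatorname{tr}(B\nabla^2\ph)$ has mean $\overline g+\Delta\ph=0$. In the Taylor expansion of $L_\eps\ph$ the first order term vanishes because $L\pi=0$. So $L_\eps\ph=-\operatorname{tr}(B\nabla^2\ph)$ up to $\eps$ times third derivatives of $\ph$. Likewise, $L_\eps(\eps^2\chi)=L_A\chi$ up to $\eps$ times first derivatives of $\chi$. This is the case $j=0$. The general case follows since $\nabla$ commutes with $L_\eps$ and $L_A^{-1}$.
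\end{proof}

\section{The case $d<d_*$}\label{s:low}

\begin{theorem}[The case $d<d_*$]\label{t:low}
Let $b$ be a periodic graph of dimension $d<d_*$.
\begin{itemize}
\item[(1)] Equation \eqref{eq} has no stable solution, apart from $u=0$ in the power case.
\item[(2)] In the exponential case with $d\ge3$ it has no solution of finite Morse index.
\end{itemize}
\end{theorem}
\begin{proof}
Let $u$ be a solution of finite index. Choose a negative subspace of maximal dimension, and let $K$ be the finite set consisting of the supports of its elements and their neighbors. By maximality
\begin{equation}\label{outside}
\langle f'(u)\ph,\ph\rangle\le Q(\ph),\qquad\ph\in C_c(X\setminus K),
\end{equation}
and $K=\emptyset$ if $u$ is stable. Testing with the functions $1_x$ shows that $f'(u)$ is bounded. Fix $\gamma$ with $\alpha<\gamma<k_*$.\medskip

\textbf{Claim 1:} For $0\le\ph\in C_c(X\setminus K)$,
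\[
\langle f'(u)^{\gamma+1},\ph^2\rangle\le C\sum_{x,y\in X}b(x,y)f'(u(x))^\gamma(\ph(x)-\ph(y))^2 .
\]
\begin{proof}[Proof of Claim 1]
In the exponential case let
\[
g(t)=e^{\gamma t/2},\qquad G(t)=\frac\gamma4e^{\gamma t},\qquad\lambda=\frac\gamma4 .
\]
In the power case let $\nu=\gamma(p-1)/2>1$ and
\[
g(t)=|t|^{\nu-1}t,\qquad G(t)=\frac{\nu^2}{2\nu-1}|t|^{2\nu-2}t,\qquad\lambda=\frac{\nu^2}{(2\nu-1)p}.
\]
In both cases $g^2$ is a multiple of $(f')^\gamma$, $G'=(g')^2$ and $fG=\lambda f'g^2$. The condition $\gamma<k_*$ says that $\lambda<1$.

Write $u_x,\ph_x,g_x,G_x$ for $u(x),\ph(x),g(u(x)),G(u(x))$. Consider an edge with $|g_x|\ge|g_y|$. The Cauchy--Schwarz inequality and the explicit formulas give, respectively,
\[
(g_x-g_y)^2\le(u_x-u_y)(G_x-G_y),\qquad|u_x-u_y||G_y|\le C|g_x-g_y||g_y|.
\]
Since $G_x\ph_x^2-G_y\ph_y^2=\ph_x^2(G_x-G_y)+G_y(\ph_x^2-\ph_y^2)$, Young's inequality yields for $0<\eta<1$
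\begin{align*}
(u_x-u_y)(G_x\ph_x^2-G_y\ph_y^2)&\ge(1-\eta)\ph_x^2(g_x-g_y)^2-C_\eta g_x^2(\ph_x-\ph_y)^2,\\
(g_x\ph_x-g_y\ph_y)^2&\le(1+\eta)\ph_x^2(g_x-g_y)^2+C_\eta g_x^2(\ph_x-\ph_y)^2 .
\end{align*}
We combine these inequalities and sum over the edges. By \eqref{outside} and \eqref{eq},
\[
\langle f'(u)g(u)^2,\ph^2\rangle\le\frac{1+\eta}{1-\eta}\,\lambda\,\langle f'(u)g(u)^2,\ph^2\rangle+C\sum_{x,y}b(x,y)g_x^2(\ph_x-\ph_y)^2 .
\]
For small $\eta$ the first term on the right can be absorbed.
\end{proof}

\textbf{Claim 2:} There is $C_K\ge0$, with $C_\emptyset=0$, such that for $R\ge1$
\[
\sum_{x\notin K,\ \varrho(x)\le R}f'(u(x))^{\gamma+1}\le C_K+CR^{2(k-\gamma)} .
\]
\begin{proof}[Proof of Claim 2]
Let $\psi=0\vee(2-\varrho/R)\wedge1$ and $j\ge\gamma+1$, and apply Claim~1 to $\ph=\psi^j1_{X\setminus K}$. The edges meeting $K$ contribute at most a constant $C_K$. On the other edges
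\[
(\ph(x)-\ph(y))^2\le CR^{-2}\psi(x)^{2j-2}+CR^{-2j},
\]
and the left hand side vanishes for all but $CR^d$ of them. By Young's inequality,
\[
R^{-2}f'(u)^\gamma\psi^{2j-2}\le\eta f'(u)^{\gamma+1}\psi^{2j}+C_\eta R^{-2(\gamma+1)} .
\]
We absorb the term with $\eta$, recall that $f'(u)$ is bounded, and note that $d-2(\gamma+1)=2(k-\gamma)$.
\end{proof}

For (1), choose $\gamma>k$, which is possible as $k<k_*$. Letting $R\to\infty$ gives $f'(u)=0$. This is impossible in the exponential case and means $u=0$ in the power case.

For (2), choose $\gamma=k$. Then $e^u\in\ell^{d/2}$. For small $c>0$ the operator $\Pi=I-cL$ is a symmetric Markov operator of finite range. It satisfies the standard bound $\|\Pi^n\|_{\ell^1\to\ell^\infty}\le Cn^{-d/2}$, see \cite[Section~14]{Woe00}. By interpolation $\|\Pi^n\|_{\ell^{d/2}\to\ell^\infty}\le C/n$. Approximating $e^u$ in $\ell^{d/2}$ by finitely supported functions and using $d>2$, we obtain $\|\Pi^ne^u\|_\infty=o(1/n)$.

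Now $\Pi^{n+1}u-\Pi^nu=-c\,\Pi^ne^u$, so $\Pi^nu(x)=o(\log n)$ for fixed $x$. Jensen's inequality gives $\Pi^ne^u(x)\ge\exp(\Pi^nu(x))=n^{o(1)}$, a contradiction.
\end{proof}

\section{The case $d\ge d_*$}\label{s:high}
Throughout this section $d\ge d_*$. We rely on the following classical result, see \cite{JL73}, and also \cite{Wan93} for the power case and \cite{Tel06} for the exponential case.

\begin{proposition}[Joseph--Lundgren]\label{p:JL}
There is a smooth radial solution $U$ of $-\Delta U=f(U)$ on $\R^d$, positive in the power case, such that $V=f'(U)$ satisfies
\[
|y|^2V(y)\le\beta,\qquad\lim_{|y|\to\infty}|y|^2V(y)=\beta,\qquad\text{where }\beta=4P(k-P+1).
\]
\end{proposition}

Since $k^2-\beta=(k-2P)^2-4P$, we have $\beta\le k^2$, with equality precisely for $d=d_*$.

\begin{theorem}[The case $d\ge d_*$]\label{t:high}
Let $b$ be a periodic graph of dimension $d\ge d_*$. For every sufficiently small $\eps>0$, equation \eqref{eq} has a stable solution $u_\eps$ with the following properties.
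\begin{itemize}
\item[(1)] In the exponential case $\|u_\eps-2\log\eps-U(\eps\pi)\|_\infty\le C\eps$.
\item[(2)] In the power case $u_\eps>0$ and $\|\eps^{-\alpha}u_\eps-U(\eps\pi)\|_\infty\le C\eps$.
\end{itemize}
In particular, there are infinitely many stable solutions.
\end{theorem}

The sample of $U$ is too crude an approximation, because its defect decays too slowly to be a bounded functional on the energy space. We therefore improve it first, which requires two lemmas on the operator $T=-\Delta-V$ on $\R^d$.

Let $S^{-\sigma}$ be the space of smooth functions $g$ on $\R^d$, or on $\R^d\times A$, with $|\nabla^jg|\le C_j\omega^{-\sigma-j}$ for all $j\ge0$. A family of functions, defined for small $\eps$, \emph{is $O(\eps^N)$ in $S^{-\sigma}$} if these bounds hold with constants $C_j\eps^N$.

By Proposition~\ref{p:JL}, $V$ is comparable to $\omega^{-2}$ and $f(U)$ to $\omega^{-\alpha-2}$. Hence
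\[
U'(r)=-r^{1-d}\int_0^rf(U(t))t^{d-1}dt=O(r^{-\alpha-1}).
\]
Repeated differentiation of the radial equation shows that $\nabla U\in S^{-\alpha-1}$, $f(U)\in S^{-\alpha-2}$ and $V\in S^{-2}$. In the power case we also get $U\in S^{-\alpha}$ and $1/U\in S^{\alpha}$.

\begin{lemma}\label{l:hardy}
For every $\eta>0$ there is $c>0$ such that
\[
\int\zeta\,T\zeta\ge c\int\omega^{-2-\eta}\zeta^2,\qquad\zeta\in C_c^\infty(\R^d).
\]
\end{lemma}
\begin{proof}
In polar coordinates write $r=e^t$ and $\zeta=r^{-k}\psi(t,\vartheta)$. Then
\[
\int\zeta\,T\zeta=\iint\big(\psi_t^2+|\nabla_\vartheta\psi|^2+(k^2-r^2V)\psi^2\big)\,dt\,d\vartheta ,
\]
while $\int\omega^{-2-\eta}\zeta^2=\iint r^2\omega^{-2-\eta}\psi^2\,dt\,d\vartheta$. The coefficient $k^2-r^2V$ is non-negative, and it is at least $k^2/2$ on some half line $t\le t_0$. This takes care of the region $t\le t_0$. For $t>t_0$ and fixed $\vartheta$,
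\[
\psi(t)^2\le C(1+t-t_0)\Big(\int_\R\psi_t^2+\int_{t_0-1}^{t_0}\psi^2\Big),
\]
and $(1+t-t_0)e^{-\eta t}$ is integrable over $(t_0,\infty)$.
\end{proof}

The next lemma is an instance of the theory of elliptic operators in weighted spaces, cf.\ \cite{LM85}. See \cite{DPMW07} for related results on the linearized Lane--Emden operator.

\begin{lemma}\label{l:solve}
Let $0<\sigma'<\sigma\le k$, and let $g$ be a family of functions on $\R^d$ which is $O(\eps^N)$ in $S^{-\sigma-2}$. Then $T\ph=g$ has a solution which is $O(\eps^N)$ in $S^{-\sigma'}$.
\end{lemma}
\begin{proof}
Let $\mu_j=k^2-\beta+j(j+d-2)\ge0$ for $j\ge0$. Choose $\tau$ with $k-\sigma<\tau\le k-\sigma'$ such that $\tau^2\ne\mu_j$ for all $j$. Note that $\tau>0$. We first show
\begin{equation}\label{apriori}
\|\omega^{\tau-1}\zeta\|_{L^2}\le C\|\omega^{\tau+1}T\zeta\|_{L^2},\qquad\zeta\in C_c^\infty(\R^d).
\end{equation}

Suppose that $\zeta$ vanishes near the origin, and write $\zeta=r^{-k-\tau}\psi(t,\vartheta)$ with $r=e^t$. Expand $\psi$ in spherical harmonics and take the Fourier transform in $t$. On the harmonics of degree $j$, the operator $r^{k+\tau+2}(-\Delta-\beta r^{-2})r^{-k-\tau}$ becomes multiplication by $\xi^2-\tau^2+\mu_j+2i\tau\xi$. The squared modulus of this number is
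\[
\xi^4+2\xi^2(\mu_j+\tau^2)+(\mu_j-\tau^2)^2,
\]
which is bounded below uniformly in $\xi$ and $j$. Hence
\[
\|r^{\tau-1}\zeta\|_{L^2}\le C\|r^{\tau+1}(-\Delta-\beta r^{-2})\zeta\|_{L^2}.
\]
As $r^2V\to\beta$, this implies \eqref{apriori} for $\zeta$ supported outside a large ball.

For general $\zeta$, multiplication by a cut-off function gives \eqref{apriori} up to the $H^1$-norm of $\zeta$ on a fixed ball. Lemma~\ref{l:hardy} with $\eta=2\tau$ and the Cauchy--Schwarz inequality yield
\[
\|\omega^{-\tau-1}\zeta\|_{L^2}\le C\|\omega^{\tau+1}T\zeta\|_{L^2}.
\]
Together with the interior $H^1$-estimate this bounds the remaining term, and \eqref{apriori} follows.

Since $\tau>k-\sigma$, we have $\|\omega^{1-\tau}g\|_{L^2}\le C\eps^N$. By \eqref{apriori} the functional $T\zeta\mapsto\int g\zeta$ is well defined and bounded with respect to $\|\omega^{\tau+1}\cdot\|_{L^2}$. The Riesz representation theorem provides a distributional solution of $T\ph=g$ with $\|\omega^{-\tau-1}\ph\|_{L^2}\le C\eps^N$. Finally, rescale the ball of radius $\omega(y)/2$ around $y$ to unit size. As $V\in S^{-2}$, the interior estimates hold there with uniform constants and give
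\[
|\nabla^j\ph(y)|\le C_j\eps^N\omega(y)^{-j}\big(\omega(y)^{\tau-k}+\omega(y)^{-\sigma}\big)\le C_j\eps^N\omega(y)^{-\sigma'-j}.\qedhere
\]
\end{proof}

We call a family $W$ of functions on $\R^d\times A$ \emph{admissible} if $W-U$ is $O(\eps)$ in $S^{-\alpha-1/2}$. In the power case $W/U$ then tends to $1$ uniformly. Writing $f'(W)$ as $Ve^{W-U}$ or as $V(W/U)^{p-1}$, we see that
\begin{equation}\label{admissible}
f'(W)-V\ \text{ is }O(\eps)\text{ in }S^{-5/2}.
\end{equation}
This holds uniformly on the segment between two admissible families.

\begin{lemma}[Approximate solutions]\label{l:approx}
For every $N$ there is an admissible $W$ such that $L_\eps W-f(W)$ is $O(\eps^N)$ in $S^{-k-9/4}$.
\end{lemma}
\begin{proof}
Let $\sigma_1=\alpha+1$ and $\sigma_{j+1}=(\sigma_j\wedge k)+1/4$. Then $\sigma_j\ge\alpha+1$ for all $j$, and $\sigma_j=k+1/4$ for large $j$. So it suffices to construct admissible $W_j$ such that
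\[
R_j=L_\eps W_j-f(W_j)\ \text{ is }O(\eps^j)\text{ in }S^{-\sigma_j-2}.
\]

Lemma~\ref{l:corrector} with $\ph=U$ and $g=f(U)$ gives $\chi\in S^{-\alpha-2}$. Put $W_1=U+\eps^2\chi$. Then $L_\eps W_1-f(U)$ is $O(\eps)$ in $S^{-\alpha-3}$, and $f(W_1)-f(U)$ is $O(\eps^2)$ in $S^{-\alpha-4}$. This settles $j=1$.

Given $W_j$, let $\sigma'=(\sigma_j\wedge k)-1/4\ge\alpha+3/4$. By Lemma~\ref{l:solve} there is $\ph$, which is $O(\eps^j)$ in $S^{-\sigma'}$, with $T\ph=-\overline{R_j}$. The function $g=V\ph-R_j$ satisfies $\overline g=-\Delta\ph$. Its corrector $\chi$ is $O(\eps^j)$ in $S^{-\sigma'-2}$. With $\Phi=\ph+\eps^2\chi$, the family $W_{j+1}=W_j+\Phi$ is admissible and
\[
R_{j+1}=(L_\eps\Phi-g)-\eps^2V\chi-\Phi\int_0^1\big(f'(W_j+t\Phi)-V\big)\,dt .
\]
By Lemma~\ref{l:corrector} and \eqref{admissible}, each of the three terms is $O(\eps^{j+1})$ in $S^{-\sigma'-5/2}=S^{-\sigma_{j+1}-2}$.
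\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:high}]
In the power case we replace $f$ by $t\mapsto(t\vee0)^p$, which changes nothing above. We solve $Lu=\eps^2f(u)$ and rescale at the end.

Let $\theta=1$ in the exponential case and $\theta=1\wedge(p-1)$ in the power case. Put $M=1+3/\theta$, fix an integer $N\ge M+d+2$, and let $u_0=W^\eps$ be the sample of the function $W$ from Lemma~\ref{l:approx}. We will use repeatedly that
\begin{equation}\label{weights}
\eps\varrho\le\omega(\eps\pi)\le\varrho .
\end{equation}
The plan is to show that the linearized energy at $u_0$ controls the supremum norm, and then to correct $u_0$ by a function of small energy.\medskip

\textbf{Claim 1:} For small $\eps$ there is a moderate function $z$, with constant independent of $\eps$, such that
\[
\kappa:=\frac{Lz}{z}-\eps^2f'(u_0)\ge c\,\eps^2\varrho^{-2-\delta}.
\]
\begin{proof}[Proof of Claim 1]
By Lemma~\ref{l:hardy} there is $c_0>0$ such that $T\ge2c_0\omega^{-2-\delta}$. Let $Z$ be the smooth radial solution of $TZ=c_0\omega^{-2-\delta}Z$ with $Z(0)=1$. It has no zero, since otherwise its restriction to the ball bounded by the first zero would violate this inequality. Harnack's inequality and the interior estimates on balls of radius $\omega(y)/2$ give $|\nabla^jZ|\le C_j\omega^{-j}Z$.

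Let $\chi$ be the corrector for $\ph=Z$ and $g=-\Delta Z$, and put $\widetilde Z=Z+\eps^2\chi$. Then $|\widetilde Z-Z|\le C\eps^2\omega^{-2}Z$ and $|L_\eps\widetilde Z+\Delta Z|\le C\eps\omega^{-3}Z$. By \eqref{admissible} and $\delta\le1/2$,
\[
L_\eps\widetilde Z-f'(W)\widetilde Z\ge\big(c_0\omega^{-2-\delta}-C\eps\omega^{-5/2}\big)Z\ge\frac{c_0}4\omega^{-2-\delta}\widetilde Z
\]
for small $\eps$. For $z=\widetilde Z^\eps$ the lower bound on $\kappa$ now follows from \eqref{sample} and \eqref{weights}.

The function $z$ is comparable to $Z(\eps\pi)$, where $Z$ is radial with $|\nabla\log Z|\le C/\omega$. Moreover,
\[
\frac{\omega(\eps\pi(x))}{\omega(\eps\pi(y))}\le1\vee\frac{\varrho(x)}{\varrho(y)}.
\]
Hence $z$ is moderate, uniformly in $\eps$.
\end{proof}

Define
\[
E(v)=Q_z(v/z)+\langle\kappa v,v\rangle,\qquad\|v\|_H=E(v)^{1/2}.
\]
By Fatou's lemma the functions with $E(v)<\infty$ form a Hilbert space, in which convergence implies pointwise convergence. Let $H$ be the closure of $C_c(X)$ in this space. By \eqref{gsr} and local finiteness,
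\begin{equation}\label{green}
E(v,\ph)=\langle Lv-\eps^2f'(u_0)v,\ph\rangle,\qquad v\in H,\ \ph\in C_c(X).
\end{equation}
Claim~1 and Proposition~\ref{p:bounded} give the decisive estimate
\begin{equation}\label{key}
\|v\|_\infty+\|v\|_s\le C\eps^{-1}\|v\|_H,\qquad v\in H.
\end{equation}
Let $\mathcal B=\{v\in H\mid\|v\|_H\le\eps^M\}$ and $D_v=\eps^2(f'(u_0+v)-f'(u_0))$.\medskip

\textbf{Claim 2:} For small $\eps$, all $v\in\mathcal B$ and all $\ph,\psi\in H$,
\[
\langle|D_v\ph|,|\psi|\rangle\le\tfrac12\|\ph\|_H\|\psi\|_H .
\]
\begin{proof}[Proof of Claim 2]
By \eqref{key} we may assume $\|v\|_\infty\le1$ and $\|v\|_s\le1$. In the exponential case $\eps^2e^{u_0}\le C\varrho^{-2}$ by \eqref{weights}, so $|D_v|\le C\varrho^{-2}|v|$. In the power case we distinguish whether $|v|\le u_0/2$ or not and find
\[
|D_v|\le C\eps^2\big(u_0^{p-1-\theta}|v|^\theta+|v|^{p-1}\big)\le C\big(\varrho^{-2+\alpha\theta}|v|^\theta+|v|^{p-1}\big).
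\]
In both cases $|D_v|$ is therefore bounded by a sum of at most two terms $C\varrho^{-(2-\alpha\mu)}|v|^\mu$ with $\mu\ge\theta$ and $\alpha\mu\le2$.

Let $q=d/(2+\delta)$, so that $1/q+2/s=1$. For such a term the hypothesis of Lemma~\ref{l:holder} reads $\mu(k-\alpha-\delta/2)>\delta$. It holds because $k-\alpha\ge4$ and $\mu\ge\theta\ge2/k$. Thus $\|D_v\|_q\le C\|v\|_s^\theta$. By H\"older's inequality and \eqref{key},
\[
\langle|D_v\ph|,|\psi|\rangle\le C\eps^{(M-1)\theta-2}\|\ph\|_H\|\psi\|_H=C\eps\|\ph\|_H\|\psi\|_H.\qedhere
\]
\end{proof}

\textbf{Claim 3:} For small $\eps$ there is $v\in\mathcal B$ with $L(u_0+v)=\eps^2f(u_0+v)$.
\begin{proof}[Proof of Claim 3]
By Lemma~\ref{l:approx}, \eqref{sample} and \eqref{weights}, the defect $e=Lu_0-\eps^2f(u_0)$ satisfies $|e|\le C\eps^{N-d}\varrho^{-k-9/4}$. The exponent $s'$ dual to $s$ has $d/s'=k+2+\delta/2<k+9/4$. Hence $\|e\|_{s'}\le C\eps^{N-d}$, and \eqref{key} gives
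\[
|\langle e,\ph\rangle|\le C\eps^{M+1}\|\ph\|_H,\qquad\ph\in H.
\]
Let $F(v)=\eps^2(f(u_0+v)-f(u_0)-f'(u_0)v)$. Then $F(0)=0$ and, pointwise,
\[
F(v)-F(v')=(v-v')\int_0^1D_{v'+t(v-v')}\,dt .
\]
In view of Claim~2 we can define $\Gamma:\mathcal B\to H$ by
\[
E(\Gamma v,\ph)=\langle F(v)-e,\ph\rangle,\qquad\ph\in H,
\]
and $\Gamma$ has Lipschitz constant $1/2$. As $\|\Gamma0\|_H\le C\eps^{M+1}\le\eps^M/2$, it maps $\mathcal B$ to itself. Its fixed point is the desired function by \eqref{green}.
\end{proof}

Let $u=u_0+v$. For $\ph\in C_c(X)$, Claim~2 shows that
\begin{equation}\label{strict}
Q(\ph)-\eps^2\langle f'(u)\ph,\ph\rangle=E(\ph)-\langle D_v\ph,\ph\rangle\ge\tfrac12E(\ph).
\end{equation}
By \eqref{key} and admissibility, $\|u-U(\eps\pi)\|_\infty\le C\eps$.

In the power case $u$ tends to zero at infinity, because $u_0$ does and $v\in\ell^s$. Since $Lu\ge0$ and $u\ne0$, the minimum principle gives $u>0$. So the modification of $f$ is irrelevant.

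Finally, let $u_\eps=u+2\log\eps$ in the exponential case and $u_\eps=\eps^\alpha u$ in the power case. Then $u_\eps$ solves \eqref{eq} and $f'(u_\eps)=\eps^2f'(u)$. It is stable by \eqref{strict}.
\end{proof}

\begin{remark}
We do not characterize the non-periodic graphs which carry stable solutions, and volume growth alone cannot do so. Indeed, on a recurrent graph no inequality $Q(\ph)\ge\langle h\ph,\ph\rangle$ with $h>0$ holds on $C_c(X)$. Attaching finite trees to the vertices of a half line produces recurrent graphs of any polynomial growth.
\end{remark}

\section{Solutions of Morse index one}\label{s:index}
Let $u$ solve the Liouville equation and put $h=e^u$. Then $u+w$ is another solution if and only if $w$ solves the equation of Kazdan--Warner type
\begin{equation}\label{kw}
Lw=he^w-h .
\end{equation}
On $\R^d$ this problem is supercritical. On the graph, estimate \eqref{key} makes it accessible to constrained minimization, as in \cite{KS18}. The constraint we use is that of Nehari \cite{Neh60}.

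\begin{theorem}[Solutions of Morse index one]\label{t:index}
Let $b$ be a periodic graph of dimension $d\ge10$, and let $u=u_\eps$ be one of the stable solutions of $Lu=e^u$ from Theorem~\ref{t:high}. Then there is a bounded function $w>0$, vanishing at infinity, such that $u+w$ is a solution of Morse index one.
\end{theorem}
\begin{proof}
Now $\eps$ is fixed, and constants may depend on it. Let $H$, $E$ and $D_v$ be as in the proof of Theorem~\ref{t:high}. By Claim~2 of that proof, $E_u(\ph)=E(\ph)-\langle D_v\ph,\ph\rangle$ defines an equivalent Hilbert norm on $H$. Moreover, $E_u(w,\ph)=\langle Lw-hw,\ph\rangle$ for $\ph\in C_c(X)$, and $h\le C\varrho^{-2}$.

If $w\in H$, then $|w|\in H$ and $E_u(|w|)\le E_u(w)$. To see this, note that $Q_z(|w|/z)\le Q_z(w/z)$, and approximate $w$ by finitely supported functions.

Let $G(t)=e^{|t|}-1-|t|-t^2/2$ and
\[
J(w)=\tfrac12E_u(w)-\langle hG(w),1\rangle,\qquad w\in H .
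\]

\textbf{Claim 1:} The functionals $\langle hG(w),1\rangle$ and $\langle hG'(w),w\rangle$ are finite and weakly sequentially continuous on $H$.
\begin{proof}[Proof of Claim 1]
By \eqref{key} a bounded subset of $H$ is uniformly bounded. On such a set, therefore, $0\le3G(w)\le wG'(w)\le C|w|^3$. Lemma~\ref{l:holder} with $\lambda=q=1$ and $\mu=3$ yields
\[
\sum_{\varrho(x)>R}h(x)|w(x)|^3m(x)\le CR^{-1}\|w\|_s^3 .
\]
Since weak convergence in $H$ implies pointwise convergence, the claim follows.
\end{proof}

The quotient $G'(t)/t$ increases strictly from $0$ to $\infty$ on $(0,\infty)$. Hence, for $w\ne0$, the function $t\mapsto J(tw)$ has a unique critical point in $(0,\infty)$, which is its maximum. Let
\[
\mathcal N=\{w\in H\setminus\{0\}\mid E_u(w)=\langle hG'(w),w\rangle\},
\]
so that
\[
J_0:=\inf_{\mathcal N}J=\inf_{w\ne0}\max_{t>0}J(tw).
\]

\textbf{Claim 2:} The infimum $J_0$ is attained at some $w\in\mathcal N$ with $w\ge0$.
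\begin{proof}[Proof of Claim 2]
On $\mathcal N$ we have $J\ge E_u/6$. Furthermore, $E_u$ is bounded away from zero on $\mathcal N$, since $\langle hG'(w),w\rangle\le C\|w\|_H^3$ for $\|w\|_H\le1$. So a minimizing sequence $(w_n)$ is bounded, and a subsequence converges weakly to some $w_\infty$. By Claim~1 we have $w_\infty\ne0$, and for all $t>0$
\[
J(t|w_\infty|)\le J(tw_\infty)\le\liminf_{n\to\infty}J(tw_n)\le\lim_{n\to\infty}J(w_n)=J_0 .
\]
The multiple of $|w_\infty|$ which lies in $\mathcal N$ is therefore a minimizer.
\end{proof}

Fix $\ph\in C_c(X)$ and consider $j(t,\tau)=J(tw+\tau\ph)$. This function is $C^2$ by the bounds in the proof of Claim~1. Its Hessian at $(1,0)$ is given by the bounded form
\[
\mathcal H(\psi)=E_u(\psi)-\langle h(e^w-1)\psi,\psi\rangle,\qquad\psi\in H .
\]
We have $\partial_tj(1,0)=0$. Also $\partial_t^2j(1,0)=\mathcal H(w)<0$, because $tG'(t)<t^2G''(t)$ for $t\ne0$. By the implicit function theorem there is a $C^1$-function $t(\tau)$ near $0$ with $t(0)=1$ and $\partial_tj(t(\tau),\tau)=0$. This equation says that $t(\tau)w+\tau\ph$ is critical for $J$ in the direction $w$. In order to stay on $\mathcal N$, we use instead the point $t_*(\tau)(w+\tau\ph)\in\mathcal N$, where $t_*(\tau)$ maximizes $t\mapsto J(t(w+\tau\ph))$. The same argument, applied to $j_*(t,\tau)=J(t(w+\tau\ph))$, shows that $t_*$ is $C^1$ near $0$.

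The function $\tau\mapsto j_*(t_*(\tau),\tau)$ has the derivative $\partial_\tau j_*(t_*(\tau),\tau)$, so it is $C^2$, and it is minimal at $\tau=0$. The first order condition gives $E_u(w,\ph)=\langle hG'(w),\ph\rangle$ for all $\ph\in C_c(X)$, which is \eqref{kw}. The second order condition then reads
\[
\mathcal H(\ph)-\frac{\mathcal H(w,\ph)^2}{\mathcal H(w)}\ge0 .
\]
So $\mathcal H$ is non-negative on a subspace of $C_c(X)$ of codimension at most one. It takes negative values on $C_c(X)$, since $\mathcal H(w)<0$ and $C_c(X)$ is dense in $H$. On $C_c(X)$ we have $\mathcal H(\ph)=Q(\ph)-\langle e^{u+w}\ph,\ph\rangle$, so $u+w$ has Morse index one.

Finally, $w\in\ell^s$ is bounded and vanishes at infinity. As $Lw\ge0$ and $0\le w\ne0$, connectedness gives $w>0$.
\end{proof}

\begin{thebibliography}{GHKLW15}
\bibitem[BLP78]{BLP78} A.~Bensoussan, J.-L.~Lions, G.~Papanicolaou, \emph{Asymptotic analysis for periodic structures}, North-Holland, 1978.
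\bibitem[CH25]{CH25} H.~Chen, B.~Hua, On finite-energy solutions of Kazdan--Warner equations on the lattice graph, arXiv:2509.01155.
\bibitem[CHZ25]{CHZ25} H.~Chen, B.~Hua, F.~Zhou, On positive solutions of Lane--Emden equations on the integer lattice graphs, arXiv:2510.08947.
\bibitem[DF09]{DF09} E.~N.~Dancer, A.~Farina, On the classification of solutions of $-\Delta u=e^u$ on $\R^N$: stability outside a compact set and applications, \emph{Proc. Amer. Math. Soc.} 137 (2009).
\bibitem[DPMW07]{DPMW07} J.~D\'avila, M.~del Pino, M.~Musso, J.~Wei, Standing waves for supercritical nonlinear Schr\"odinger equations, \emph{J. Differential Equations} 236 (2007).
\bibitem[Far07a]{Far07a} A.~Farina, On the classification of solutions of the Lane--Emden equation on unbounded domains of $\R^N$, \emph{J. Math. Pures Appl.} 87 (2007).
\bibitem[Far07b]{Far07b} A.~Farina, Stable solutions of $-\Delta u=e^u$ on $\R^N$, \emph{C. R. Math. Acad. Sci. Paris} 345 (2007).
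\bibitem[GHJ18]{GHJ18} H.~Ge, B.~Hua, W.~Jiang, A note on Liouville type equations on graphs, \emph{Proc. Amer. Math. Soc.} 146 (2018).
\bibitem[GHKLW15]{GHKLW15} A.~Georgakopoulos, S.~Haeseler, M.~Keller, D.~Lenz, R.~K.~Wojciechowski, Graphs of finite measure, \emph{J. Math. Pures Appl.} 103 (2015).
\bibitem[GLY16]{GLY16} A.~Grigor'yan, Y.~Lin, Y.~Yang, Kazdan--Warner equation on graph, \emph{Calc. Var. Partial Differential Equations} 55 (2016).
\bibitem[GN26]{GN26} N.~Garay, J.~Novoa, Failure of the subcritical Liouville property for the Lane--Emden equation on $\Z^d$, arXiv:2612.03397.
\bibitem[Gua26a]{Gua26a} W.~Guan, Nonexistence of stable solutions to Lane--Emden equations on graphs with polynomial volume growth, arXiv:2610.15275.
\bibitem[Gua26b]{Gua26b} W.~Guan, Nonexistence of stable solutions to the Liouville equation on graphs with polynomial volume growth, arXiv:2610.41137.
\bibitem[Gup23]{Gup23} S.~Gupta, Hardy and Rellich inequality on lattices, \emph{Calc. Var. Partial Differential Equations} 62 (2023).
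\bibitem[HJ26]{HJ26} Z.~He, C.~Ji, Singular limit of lattice graphs and its application to critical Lane--Emden equations on lattice graphs, arXiv:2606.03150.
\bibitem[HK11]{HK11} S.~Haeseler, M.~Keller, Generalized solutions and spectrum for Dirichlet forms on graphs, in: \emph{Random walks, boundaries and spectra}, Birkh\"auser, 2011.
\bibitem[HL21]{HL21} B.~Hua, R.~Li, The existence of extremal functions for discrete Sobolev inequalities on lattice graphs, \emph{J. Differential Equations} 305 (2021).
\bibitem[HLZ26]{HLZ26} B.~Hua, Y.~Lin, H.~Zhang, Solvability of semilinear elliptic equations on infinite graphs, arXiv:2609.07994.
\bibitem[JL73]{JL73} D.~D.~Joseph, T.~S.~Lundgren, Quasilinear Dirichlet problems driven by positive sources, \emph{Arch. Rational Mech. Anal.} 49 (1973).
\bibitem[KoSu01]{KoSu01} M.~Kotani, T.~Sunada, Standard realizations of crystal lattices via harmonic maps, \emph{Trans. Amer. Math. Soc.} 353 (2001).
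\bibitem[KS18]{KS18} M.~Keller, M.~Schwarz, The Kazdan--Warner equation on canonically compactifiable graphs, \emph{Calc. Var. Partial Differential Equations} 57 (2018).
\bibitem[LM85]{LM85} R.~B.~Lockhart, R.~C.~McOwen, Elliptic differential operators on noncompact manifolds, \emph{Ann. Scuola Norm. Sup. Pisa} 12 (1985).
\bibitem[Neh60]{Neh60} Z.~Nehari, On a class of nonlinear second-order differential equations, \emph{Trans. Amer. Math. Soc.} 95 (1960).
\bibitem[Str64]{Str64} G.~Strang, Accurate partial difference methods II. Non-linear problems, \emph{Numer. Math.} 6 (1964).
\bibitem[Tel06]{Tel06} J.~I.~Tello, Stability of steady states of the Cauchy problem for the exponential reaction-diffusion equation, \emph{J. Math. Anal. Appl.} 324 (2006).
\bibitem[Wan93]{Wan93} X.~Wang, On the Cauchy problem for reaction-diffusion equations, \emph{Trans. Amer. Math. Soc.} 337 (1993).
\bibitem[Woe00]{Woe00} W.~Woess, \emph{Random walks on infinite graphs and groups}, Cambridge University Press, 2000.
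\end{thebibliography}
\end{document}
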